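\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bigo}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dom}{\mathcal D}
\newcommand{\cay}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bo}{\boldsymbol\omega}

\title{Splitting methods without compatibility conditions: order two for Coulomb systems and for dimension splitting on curved domains}
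\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting methods of formal order two lose accuracy when one part of the vector field does not respect the domain of another. Two well known cases are the Schr\"odinger equation with Coulomb interactions and dimension splitting with Dirichlet data on a curved boundary. For diffusion-reaction problems, Bertoli and Vilmart removed such a loss by a projection computed from a flow. We carry their idea over to the case where all the parts are unbounded. First, we obtain an unconditionally stable method of order two for any number of noncommuting accretive operators, with no assumption on their products or commutators. This gives a second order locally one-dimensional method in every dimension on convex and on $C^{1,1}$ domains. It also shows that the classical Peaceman--Rachford method has order two on such domains in the plane. Second, we give a unitary product formula for the $N$-body Coulomb problem whose factors are diagonal in position or in momentum. It has order two for all data in the domain of the third power of the Hamiltonian, including all bound states, with a constant polynomial in $N$.
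\end{abstract}

\section{Introduction}
This paper concerns the time integration of evolution equations
\begin{equation}\label{eq:main}
\partial_t u=F_1(t,u)+\dots+F_m(t,u),\qquad u(0)=u_0,
\end{equation}
where $F_j(t,\cdot)$ is an affine map with an unbounded linear part $-A_j$. A splitting method treats one $F_j$ at a time. Let $\tau$ be the time step and $t_k=k\tau$. For $m=2$, the standard choices of formal order two are the Strang splitting and the Peaceman--Rachford method~\cite{PR55},
\begin{equation}\label{eq:PR}
w_{k+1}=w_k+\tau F_{[k]}(t_k,w_k)+\tau F_{[k+1]}(t_{k+1},w_{k+1}),\qquad w_0=u_0 .
\end{equation}
Here and below, $[k]=1$ for odd $k$ and $[k]=2$ for even $k$. The usual proofs of order two require products or commutators of the $A_j$ to be defined on the exact solution, see for instance~\cite{HO08}. Such compatibility conditions fail in two basic situations.

The first is the Schr\"odinger equation with Hamiltonian $H=-\Delta+V$ and a Coulomb potential $V$. Multiplication by $V$ destroys the domain of the Laplacian. For the ground state of hydrogen, the order $1/4$ is reported in~\cite{BFH24} for both the Lie and the Strang splitting, see also~\cite{BGSL24}. For $N$ particles and data in the domain of $H$, the bound $CN^{9/2}\tau^{1/4}$ is proved in~\cite{FWS25,FW26}. Fang and Wu~\cite{FW26} show that the local error $\tau^{5/4}$ is sharp. They obtain orders below $3/4$ for antisymmetric states. They recover order two only for one- and two-body states of angular momentum at least four. The exponential wave integrator studied in~\cite{BWW26} is less sensitive to the singularity, but it is a first order method and is not unitary. To our knowledge, no product formula of order two was known even for the ground state of hydrogen.

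The second is dimension splitting for parabolic problems with Dirichlet data, where $A_j$ is a second derivative in the $j$th direction. Hundsdorfer and Verwer~\cite{HV89} prove the unconditional convergence of~\eqref{eq:PR}. For commuting operators they obtain order two from a cancellation of local errors. A related result for the first order Douglas--Rachford method is given in~\cite{HOS16}. Boundary corrections such as that of~\cite{FM67} need the boundary values of a directional second derivative of $u$. These follow from the data on a rectangle, but not on a curved boundary. For $m\ge3$, stability is a further obstacle. The unconditional stability theory of the Douglas--Gunn methods~\cite{DG64} assumes commutativity. The componentwise and additive methods are stable for every $m$, but their known error bounds are of lower order or involve products of the $A_j$, see~\cite[Chapter IV]{HV03} and~\cite{HH15,Vab14}. We know of no earlier proof of both unconditional stability and order two for three noncommuting directions on a curved domain.

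When $F_1$ is a diffusion and $F_2$ is a smooth reaction, the order can be restored by moving a corrector $q$ from one subproblem to the other~\cite{EO15}. The idea of Bertoli and Vilmart~\cite{BV20} is to let the reaction flow leave the domain of the diffusion and to read $q$ off the output of that flow. The projection $v\mapsto v-\frac\tau2q$ then restores the boundary condition, and $q$ is given back to the diffusion as a source. In related work, it is shown in~\cite{BBV21} that a Crank--Nicolson substep avoids the order reduction for a source independent of $u$. Correctors of high order for a one-dimensional Schr\"odinger equation with a smooth potential are built in~\cite{BHV26}. In all these works only one operator is unbounded.

Here we use the idea of~\cite{BV20} to solve both problems above. We attach a corrector to each $F_j$ and update it from the computed flows. The method has order two as soon as $A=A_1+\dots+A_m$ is m-accretive and each $A_j^*$ is defined on the domain of $A^*$ (Theorem~\ref{thm:general}). The main step of the proof is again a projection. We move the numerical error back into the domain of $A$ and account for this displacement as a source. For the Coulomb problem, a version with graded steps is a product of the unitary operators
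\[
\e^{-2\ii\arctan(-\tau_k\Delta)}\qquad\text{and}\qquad\e^{-2\ii\arctan(\tau_kV)} .
\]
With $n$ factors, its error is $\bigo(n^{-2})$ on the domain of $H^3$ (Theorem~\ref{thm:coulomb}).

Section~\ref{sec:frame} fixes the assumptions and Section~\ref{sec:method} defines the methods. The convergence theorems are stated and proved in Section~\ref{sec:conv}. Section~\ref{sec:appl} draws the consequences for dimension splitting and for the cost of simulating Coulomb systems. All results concern the discretization in time.

\section{Analytical framework}\label{sec:frame}
Let $X$ be a complex Hilbert space. A linear operator $B$ is m-accretive if $\operatorname{Re}\langle Bv,v\rangle\ge0$ on its domain $\dom(B)$ and $I+B$ is onto. Then $B$ is closed and densely defined, and $B^*$ is m-accretive. For $h>0$, the resolvent $(I+hB)^{-1}$ and the Cayley transform
\[
\cay(hB)=(I-hB)(I+hB)^{-1}=2(I+hB)^{-1}-I
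\]
have norm at most one. Our assumption on the operators is the following.
\begin{itemize}
\item[(H1)] The operators $A_1,\dots,A_m$ are m-accretive. So is $A=\sum_jA_j$ on $\dom(A)=\bigcap_j\dom(A_j)$. Moreover $\dom(A^*)\subset\dom(A_j^*)$ for every $j$.
\end{itemize}
For nonnegative self-adjoint $A_j$, this only says that their sum is self-adjoint. For skew-adjoint $A_j$, it only says that their sum is skew-adjoint.

We work in $\bX=X^m$ with the norm $\|\bv\|^2=\frac1m\sum_j\|v_j\|^2$, and identify $v\in X$ with $(v,\dots,v)$. We set
\[
P\bv=\frac1m\sum_jv_j,\qquad Q=I-P,\qquad R=P-Q,\qquad \bA\bv=(mA_jv_j)_j .
\]
Thus $P$ and $Q$ are orthogonal projections, $R$ is unitary, and $\bA$ is m-accretive on $\prod_j\dom(A_j)$. We have $P\bA=A$ on $\dom(A)$. Since $\dom(A)$ is dense, we also have $P\bA^*=A^*$ on $\dom(A^*)$. By (H1) and the closed graph theorem, there is a constant $\kappa$ with
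\begin{equation}\label{eq:kappa}
\|\bA^*\varphi\|\le\kappa\|(I+A^*)\varphi\|,\qquad\varphi\in\dom(A^*).
\end{equation}

To include sources and inhomogeneous boundary conditions, we take
\[
F_j(t,v)=-A_j(v-z(t))+f_j(t),\qquad v\in z(t)+\dom(A_j),
\]
with $z(t),f_j(t)\in X$. We write $\bF(t,\bv)=(mF_j(t,v_j))_j$. Let $u$ solve~\eqref{eq:main} on $[0,T]$, with $u(t)\in z(t)+\dom(A)$. The exact corrector is
\begin{equation}\label{eq:q}
\bq(t)=u'(t)-\bF(t,u(t)),\qquad P\bq(t)=0 .
\end{equation}
The only further regularity we need is in time.
\begin{itemize}
\item[(H2)] $u\in C^3([0,T],X)$ and $\bq\in C^3([0,T],\bX)$.
\end{itemize}
In particular, $q_j(t)$ need not belong to the domain of any of the operators.

For Coulomb systems, $X=L^2(\mathbb R^{3N})$ and $x=(x_1,\dots,x_N)$. Let $(\rho_\nu)$ be a finite family of distances, each of the form $|x_a-x_b|$ with $a\ne b$, or $|x_a-y|$ with a fixed $y\in\mathbb R^3$.
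\begin{itemize}
\item[(H3)] $V$ is real and measurable, and $|V|\le Z^2+\sum_\nu c_\nu/\rho_\nu$, where $Z>0$, $c_\nu\ge0$ and $\sum_\nu c_\nu\le Z$.
\end{itemize}
This covers Coulomb and Yukawa interactions of either sign, fixed nuclei, and bounded external potentials. Hardy's inequality gives $\|\rho_\nu^{-1}\varphi\|\le2\|\nabla\varphi\|$. By the Kato--Rellich theorem, $H=-\Delta+V$ is therefore self-adjoint on $\dom(\Delta)$. Hence (H1) holds with
\begin{equation}\label{eq:Acoul}
A_1=-\ii\Delta,\qquad A_2=\ii V,\qquad A=\ii H .
\end{equation}
We use the norms $\|\psi\|_s=\|(I+Z^{-4}H^2)^{s/2}\psi\|$. They are finite for all $s$ if $\psi$ is a bound state, or more generally if $\psi$ has bounded energy support.

\section{Description of the methods}\label{sec:method}
Put $h=\tau/2$ and $s_n=t_n+h$. The \emph{corrected splitting} advances an approximation $u_n$ together with correctors $\bq_n=(q_{j,n})_j$ whose sum is zero. It starts from $u_0$ and $\bq_0=\bq(0)$. For each $j$, we apply one step of the implicit midpoint rule to $\partial_tv=mF_j(t,v)+q_{j,n}$,
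\begin{equation}\label{eq:step1}
w_{j,n}=u_n+h\big(mF_j(s_n,w_{j,n})+q_{j,n}\big),\qquad v_{j,n}=2w_{j,n}-u_n .
\end{equation}
These $m$ problems are uniquely solvable and independent of each other. We then average the outputs and compute the new correctors from their disagreement,
\begin{equation}\label{eq:step2}
u_{n+1}=\frac1m\sum_jv_{j,n},\qquad q_{j,n+1}=q_{j,n}+\frac2\tau(u_{n+1}-v_{j,n})+\tau r_j .
\end{equation}
The vector $\br$ is fixed. We consider the two choices $\br=\bq'(0)$ and $\br=0$.

In the variable $\by_n=u_n+h\bq_n$, the method reads
\begin{equation}\label{eq:y}
\bw_n-h\bF(s_n,\bw_n)=\by_n,\qquad\by_{n+1}=R(2\bw_n-\by_n)+h\tau\br .
\end{equation}
The linear part of this recursion is
\[
S=R(2J-I)=R\,\cay(h\bA),\qquad J=(I+h\bA)^{-1}.
\]
Since $\|S\|\le1$, the method is stable for every $\tau$ and every $m$.

\begin{remark}\label{rem:PR}
The update~\eqref{eq:step2} is a difference quotient of computed flows, like the correctors of~\cite{BV20} and of the rebalanced splitting~\cite{SGMS13}. The product space is a device from optimization~\cite{Pie84}, and for $\br=0$ the recursion~\eqref{eq:y} is a Peaceman--Rachford iteration in the form of~\cite{LM79}. Its stability is therefore classical, and our contribution is the error analysis. For $m=2$, the operator $R$ exchanges the two components. If we run~\eqref{eq:y} with $\br=0$, with $s_n=t_n$ and with $\by_0=u_0-h\bF(0,u_0)$, then $w_{[n],n}$ is exactly the sequence $w_n$ of~\eqref{eq:PR}.
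\end{remark}

For the Coulomb problem~\eqref{eq:Acoul} with $\br=0$, the recursion~\eqref{eq:y} applies the Cayley transforms of $A_1$ and $A_2$ alternately. The passage from $u_n$ to $\by_n$ is not unitary, but it becomes the identity when the step size vanishes. We therefore let the steps vanish at both ends of the time interval. For $t>0$ and $n\ge2$, the \emph{unitary splitting} is
\begin{equation}\label{eq:U}
U_n(t)=\cay(\tau_{n-1}A_{[n-1]})\cdots\cay(\tau_2A_{[2]})\,\cay(\tau_1A_{[1]}),\qquad\tau_k=\frac{6t\,k(n-k)}{n^3}.
\end{equation}
A similar switching at the endpoints is used in adiabatic evolution~\cite{LRH09}. As in the Trotter formula, each factor of~\eqref{eq:U} multiplies by a phase in position or in momentum space.

\begin{remark}
Each factor of~\eqref{eq:U} is an instance of the three middle steps of the splitting in~\cite{BV20}. Given $y\in X$, subtract $hq$, follow the exact flow of $\partial_tv=-Bv+q$ for a time $2h$, and subtract $hq$ again. Choose $q=B(I+hB)^{-1}y$. Then $y-hq$ lies in $\dom(B)$ and is a stationary point of this flow. The outcome is $y-2hq=\cay(hB)y$.
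\end{remark}

\section{Convergence analysis}\label{sec:conv}
We prove three theorems. The first is the general estimate.

\begin{theorem}\label{thm:general}
Assume (H1) and (H2). For $0<\tau\le1$, the corrected splitting \eqref{eq:step1}--\eqref{eq:step2} with $\br=\bq'(0)$ satisfies
\begin{equation}\label{eq:bound}
\|u_n-u(t_n)\|\le C\tau^2,\qquad0\le n\tau\le T .
\end{equation}
The constant depends only on $T$, $\kappa$ and the $C^3$ norms of $u$ and $\bq$.
\end{theorem}

In the self-adjoint case, the term $\br$ can be dropped.

\begin{theorem}\label{thm:selfadj}
Assume (H1) and (H2), and let the $A_j$ be self-adjoint. Then the corrected splitting with $\br=0$ satisfies~\eqref{eq:bound} with an additional factor $1+|\log\tau|$. If $q_j'(0)\in\dom(A^\alpha)$ for all $j$ and some $\alpha>0$, this factor can be omitted. The constant then depends also on $m$, $\alpha$ and $\|A^\alpha q_j'(0)\|$. For $m=2$, both statements hold for the error $\|w_n-u(t_n)\|$ of the Peaceman--Rachford method~\eqref{eq:PR}.
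\end{theorem}

The third theorem concerns Coulomb systems.

\begin{theorem}\label{thm:coulomb}
There is an absolute constant $C$ such that, under (H3), the unitary splitting~\eqref{eq:U} satisfies
\[
\|U_n(t)\psi-\e^{-\ii tH}\psi\|\le C\Big(\frac{Z^2t\,(1+Z^2t)^2}{n^2}\Big)^{s/3}\|\psi\|_s
\]
for all $t>0$, $n\ge2$, $0\le s\le3$ and $\psi\in\dom(|H|^s)$. In particular, it has order two on $\dom(H^3)$.
\end{theorem}

In all three cases the local defect is only of size $\tau^2$, so stability alone gives order one. The task is to show that these defects do not add up.

\subsection{A projection onto the domain of the full operator}
If $\bw\in\dom(\bA)$, the average $P\bw$ is in general in none of the domains $\dom(A_j)$. The next lemma brings it back to $\dom(A)$. The size of the correction is controlled by the disagreement $Q\bw$ between the components.

\begin{lemma}\label{lem:proj}
Under (H1), there is a linear operator $K:\bX\to X$ with $\|K\|\le\kappa$ such that, for every $\bw\in\dom(\bA)$,
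\[
P\bw+KQ\bw\in\dom(A),\qquad A(P\bw+KQ\bw)=P\bA\bw-KQ\bw .
\]
\end{lemma}
\begin{proof}
Let $K$ be the adjoint of $\bA^*(I+A^*)^{-1}:X\to\bX$. Then $\|K\|\le\kappa$ by~\eqref{eq:kappa}. For $\varphi\in\dom(A^*)$, we use $A^*\varphi=P\bA^*\varphi$ and find
\begin{align*}
\langle P\bw+KQ\bw,(I+A^*)\varphi\rangle
&=\langle P\bw,\varphi\rangle+\langle P\bw,\bA^*\varphi\rangle+\langle Q\bw,\bA^*\varphi\rangle\\
&=\langle P\bw+P\bA\bw,\varphi\rangle .
\end{align*}
Since $A^{**}=A$, the vector $P\bw+KQ\bw$ lies in $\dom(A)$, and $I+A$ maps it to $P\bw+P\bA\bw$.
\end{proof}

We measure errors by
\[
\|\be\|_*=\|P\be\|+\|J\be\|\le2\|\be\| .
\]
The responses of~\eqref{eq:y} to a constant defect and to a linearly growing defect are given by
\[
\Sigma_n=\sum_{k=0}^{n-1}S^k,\qquad\Theta_n=\sum_{l=1}^n\Sigma_l .
\]
Stability bounds them by $n$ and $n^2$. On defects with zero average, Lemma~\ref{lem:proj} gains a factor $n$.

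\begin{lemma}\label{lem:resp}
Assume (H1). Let $\tau\le1$, $n\tau\le T$, and let $\bd\in\bX$ satisfy $P\bd=0$.
\begin{itemize}
\item[(a)] $\|\Theta_n\bd\|_*\le Cn\|\bd\|$.
\item[(b)] If the $A_j$ are self-adjoint, then $\|\Sigma_n\bd\|_*\le C(1+|\log\tau|)\|\bd\|$.
\item[(c)] If moreover $d_j\in\dom(A^\alpha)$ for all $j$ and some $\alpha>0$, then
$\|\Sigma_n\bd\|_*\le C(\|\bd\|+\max_j\|A^\alpha d_j\|)$.
\end{itemize}
The constants depend only on $T$ and $\kappa$, and in (c) also on $m$ and $\alpha$.
\end{lemma}
\begin{proof}
For $\be\in\bX$ and $\bo=J\be$, we have $\be=\bo+h\bA\bo$ and $S\be=R(\bo-h\bA\bo)$. Hence
\begin{equation}\label{eq:id}
P\be=P\bo+hP\bA\bo,\qquad PS\be=2P\bo-P\be,\qquad(I-S)\be=\tau P\bA\bo+2Q\bo .
\end{equation}
Let $\be_k=\Theta_k\bd$ in case (a), and $\be_k=\Sigma_k\bd$ in case (b). In both cases $\be_0=0$, and $\be_{k+1}-S\be_k$ is a multiple of $\bd$. Put
\[
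x_k=P\be_k,\qquad\bo_k=J\be_k,\qquad\zeta_k=KQ\bo_k .
\]
Since $P\bd=0$, the identities~\eqref{eq:id} and Lemma~\ref{lem:proj} give
\begin{equation}\label{eq:mid}
x_k+x_{k+1}=2P\bo_k,\qquad(I+hA)(P\bo_k+\zeta_k)=x_k+(1-h)\zeta_k .
\end{equation}
We eliminate $P\bo_k$. With $G=\cay(hA)$, we obtain
\begin{equation}\label{eq:CN}
x_{k+1}=Gx_k-\big((I-G)+h(I+G)\big)\zeta_k .
\end{equation}
This is the Crank--Nicolson method for the unsplit operator, with a source given by the correction $\zeta_k$. Its solution is
\begin{equation}\label{eq:sol}
x_n=-\sum_{k=0}^{n-1}G^{n-1-k}\big((I-G)+h(I+G)\big)\zeta_k .
\end{equation}

(a) We have $(I-S)(\be_k-\be_{k-1})=(I-S^k)\bd$. By the last identity in~\eqref{eq:id},
\[
\|Q\bo_k-Q\bo_{k-1}\|=\tfrac12\|Q(I-S^k)\bd\|\le\|\bd\| .
\]
Thus $\|Q\bo_k\|\le k\|\bd\|$ and $\|\zeta_k-\zeta_{k-1}\|\le\kappa\|\bd\|$. Since $\zeta_0=0$, summation by parts yields
\[
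\sum_{k=0}^{n-1}G^{n-1-k}(I-G)\zeta_k=\sum_{k=1}^{n-1}(I-G^{n-k})(\zeta_k-\zeta_{k-1}).
\]
As $\|G\|\le1$, formula~\eqref{eq:sol} bounds both $\|x_n\|$ and $\|x_{n+1}\|$ by $(3+T)\kappa n\|\bd\|$. By~\eqref{eq:mid}, the same bound holds for $\|P\bo_n\|$. This proves (a).

(b) Now $(I-S)\be_k=(I-S^k)\bd$, so $\|Q\bo_k\|\le\|\bd\|$ and $\|\zeta_k\|\le\kappa\|\bd\|$. The operator $A$ is symmetric and m-accretive, hence self-adjoint. Therefore
\[
\|G^l(I-G^2)\|\le\max_{0\le\lambda\le1}\lambda^l(1-\lambda^2)\le\frac2{l+2}.
\]
Applying $I+G$ to~\eqref{eq:sol}, we get
\[
\|(I+G)x_n\|\le\kappa\|\bd\|\sum_{l=0}^{n-1}\Big(\frac2{l+2}+2\tau\Big)\le C(1+|\log\tau|)\|\bd\| .
\]
By~\eqref{eq:CN}, a bound of the same form holds for $x_n+x_{n+1}=2P\bo_n$. The difference $x_{n+1}-x_n=PS^n\bd$ has norm at most $\|\bd\|$. This bounds $x_n$ and proves (b).

(c) Let $b_j$ be the image of $d_j$ under the spectral projection of $A$ for $[0,1/\tau]$. Then $P\bb=0$ and $\|\bb\|\le\|\bd\|$. Since $\|\bd-\bb\|\le\tau^\alpha\max_j\|A^\alpha d_j\|$, part (b) gives the required bound for $\Sigma_n(\bd-\bb)$.

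By~\eqref{eq:kappa}, we have $\bb\in\dom(\bA)$ and $\tau\|\bA\bb\|\le C\|\bd\|$. Lemma~\ref{lem:proj} gives $K\bb\in\dom(A)$ and $(I+A)K\bb=P\bA\bb$. Using~\eqref{eq:kappa} again, we get $\|\bA K\bb\|\le\kappa\|\bA\bb\|$. Set
\[
\bo=\tfrac12(\bb-K\bb),\qquad\be=(I+h\bA)\bo .
\]
Then $\|\be\|\le C\|\bd\|$, $2Q\bo=\bb$ and $2P\bA\bo=K\bb$. By~\eqref{eq:id}, $(I-S)\be=\bb+hK\bb$. It follows that
\[
\Sigma_n\bb=(I-S^n)\be-h\Sigma_nK\bb ,
\]
and the right-hand side has norm at most $C\|\bd\|$.
\end{proof}

\subsection{Order two error estimate for the corrected splitting}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $s_n\le T$, we compare $\by_n$ with
\[
\widehat\by_n=u(s_n)-h\bF(s_n,u(s_n))=u(s_n)-hu'(s_n)+h\bq(s_n).
\]
Let $\be_n=\by_n-\widehat\by_n$. A Taylor expansion gives $\be_0=\bigo(\tau^2)$. The first equation of~\eqref{eq:y} gives
\begin{equation}\label{eq:werr}
\bw_n-u(s_n)=J\be_n .
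\end{equation}
By~\eqref{eq:q}, $R(2u(s_n)-\widehat\by_n)=u(s_n)+hu'(s_n)+h\bq(s_n)$. The second equation of~\eqref{eq:y} thus becomes $\be_{n+1}=S\be_n+\delta_n+\bg_n$, where
\begin{align*}
\delta_n&=u(s_n)-u(s_{n+1})+h\big(u'(s_n)+u'(s_{n+1})\big),\\
\bg_n&=h\big(\tau\br-\bq(s_{n+1})+\bq(s_n)\big).
\end{align*}
The term $\delta_n$ is the error of the trapezoidal rule and is $\bigo(\tau^3)$. The term $\bg_n$ satisfies $P\bg_n=0$. We set $\bg_{-1}=\bg_{-2}=0$ and sum by parts twice:
\[
\be_n=S^n\be_0+\sum_{k=0}^{n-1}S^{n-1-k}\delta_k+\sum_{k=0}^{n-1}\Theta_{n-k}(\bg_k-2\bg_{k-1}+\bg_{k-2}).
\]
The first two terms are $\bigo(\tau^2)$ by stability. Because $\br=\bq'(0)$, both $\bg_0$ and $\bg_1$ are $\bigo(\tau^3)$. For $k\ge2$, the second difference of $\bg_k$ is $-h$ times a third difference of $\bq$, so it is $\bigo(\tau^4)$. Lemma~\ref{lem:resp}(a) now yields
\begin{equation}\label{eq:star}
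\|\be_n\|_*\le C\tau^2+Cn(\tau^3+n\tau^4)\le C\tau^2 .
\end{equation}
Let $t_{n+1}\le T$. We have $P\be_n=u_n-u(t_n)+\bigo(\tau^2)$ and $u_{n+1}=2P\bw_n-u_n$. With~\eqref{eq:werr} and~\eqref{eq:star}, we conclude that
\[
u_{n+1}=2u(s_n)-u(t_n)+\bigo(\tau^2)=u(t_{n+1})+\bigo(\tau^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfadj}]
By~\eqref{eq:y}, replacing $\br=\bq'(0)$ with $\br=0$ changes $\be_n$ by $-h\tau\Sigma_n\bq'(0)$. Lemma~\ref{lem:resp}(b) shows that~\eqref{eq:star} persists with the factor $1+|\log\tau|$. Under the additional hypothesis, Lemma~\ref{lem:resp}(c) shows that it persists without this factor. We conclude as before.

For the method~\eqref{eq:PR}, we use Remark~\ref{rem:PR}. The derivation of~\eqref{eq:werr} and~\eqref{eq:star} is unchanged for $s_n=t_n$, and now $\be_0=0$. We pass to $\br=0$ in the same way. By~\eqref{eq:werr}, $\|w_n-u(t_n)\|\le\sqrt2\,\|\be_n\|_*$, which gives the result.
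\end{proof}

\subsection{Analysis of the correctors for the Coulomb potential}
The unitary splitting ends without an average or a resolvent, so an estimate in $\|\cdot\|_*$ is not enough. We instead absorb the defect explicitly, as in the proof of Lemma~\ref{lem:resp}(c). The spectral cutoff is replaced with a cutoff of the potential that depends on the step size. Such cutoffs are also used in~\cite{FWS25}, at the radius $\tau^{1/2}$. Ours is at the radius $\tau^2$.

A unitary dilation transforms $-\Delta$ into $-Z^2\Delta$ and $V$ into $Z^2\widetilde V$, where $\widetilde V(x)=Z^{-2}V(x/Z)$. The potential $\widetilde V$ satisfies (H3) with $Z=1$, and the steps in~\eqref{eq:U} are proportional to $t$. It therefore suffices to prove Theorem~\ref{thm:coulomb} for $Z=1$. We assume this for the rest of the section, and all constants are now absolute.

For integer $k$, we have $\|\varphi\|_k=\|(I\pm A)^k\varphi\|$. Let $W=1+\sum_\nu c_\nu/\rho_\nu$, so that $|V|\le W$. Hardy's inequality gives $\|W\varphi\|\le\frac12\|\Delta\varphi\|+3\|\varphi\|$, and hence
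\begin{equation}\label{eq:rel}
\|(I-\Delta)\varphi\|+\|W\varphi\|+\|A_1\varphi\|+\|A_2\varphi\|\le C\|\varphi\|_1 .
\end{equation}
The defect of the splitting involves the operator
\[
\Gamma=\tfrac12(A_2-A_1)=A_2-\tfrac12A\qquad\text{on }\dom(A).
\]

\begin{lemma}\label{lem:corr}
For $0<\eta\le1$, there are linear maps $E_j:\dom(A)\to\dom(A_j)$, $j=1,2$, such that
\begin{align}
&\|E_j\varphi\|+\eta\|A_jE_j\varphi\|\le C\|\varphi\|_1,\label{eq:E1}\\
&A_1E_1+A_2E_2=-E_1,\label{eq:E2}\\
&\|(E_1-E_2-\Gamma)\varphi\|\le C\eta\|\varphi\|_2\qquad\text{for }\varphi\in\dom(A^2).\label{eq:E3}
\end{align}
\end{lemma}
\begin{proof}
We first truncate the potential. Let
\[
W_\eta=1+\sum_\nu c_\nu\rho_\nu^{-1}\mathbf 1_{\{\rho_\nu>\eta^2\}},\qquad V_\eta=VW_\eta/W .
\]
Apply the embedding $H^2(\mathbb R^3)\subset L^\infty(\mathbb R^3)$ in a variable $x_a$ that occurs in $\rho_\nu$, and integrate over the other variables. With~\eqref{eq:rel}, this gives for any measurable function $\chi$
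\[
\|\chi(\rho_\nu)\varphi\|\le C\Big(\int_0^\infty|\chi(\rho)|^2\rho^2\,d\rho\Big)^{1/2}\|\varphi\|_1 .
\]
In particular,
\[
\|\rho_\nu^{-1}\mathbf 1_{\{\rho_\nu\le\eta^2\}}\varphi\|\le C\eta\|\varphi\|_1,\qquad
\|\rho_\nu^{-2}\mathbf 1_{\{\rho_\nu>\eta^2\}}\varphi\|\le C\eta^{-1}\|\varphi\|_1 .
\]
We have $|V_\eta|\le W$ and $|V-V_\eta|\le W-W_\eta$. Since $\sum_\nu c_\nu\le1$ and $W_\eta\le2\eta^{-2}$, we also have
\[
|VV_\eta|\le W_\eta^2+(W-W_\eta)W_\eta\le2+2\sum_\nu c_\nu\rho_\nu^{-2}\mathbf 1_{\{\rho_\nu>\eta^2\}}+2\eta^{-2}(W-W_\eta).
\]
Consequently,
\begin{equation}\label{eq:Veta}
\eta^{-1}\|(V-V_\eta)\varphi\|+\|V_\eta\varphi\|+\eta\|VV_\eta\varphi\|\le C\|\varphi\|_1 .
\end{equation}

Next we truncate $A$. The operator $A^{(\eta)}=A(I+\eta A)^{-1}$ satisfies, by the spectral theorem,
\[
\|A^{(\eta)}\varphi\|\le\|\varphi\|_1,\qquad\eta\|A^{(\eta)}\varphi\|_1\le\|\varphi\|_1,\qquad\|(A-A^{(\eta)})\varphi\|\le\eta\|\varphi\|_2 .
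\]
Set $\Gamma_\eta=\ii V_\eta-\frac12A^{(\eta)}$. By~\eqref{eq:rel} and~\eqref{eq:Veta}, it maps $\dom(A)$ into $\dom(A_2)$, and
\begin{equation}\label{eq:Geta}
\|\Gamma_\eta\varphi\|+\eta\|A_2\Gamma_\eta\varphi\|\le C\|\varphi\|_1,\qquad\|(\Gamma-\Gamma_\eta)\varphi\|\le C\eta\|\varphi\|_2 .
\end{equation}

We now define
\[
E_1=(I+A)^{-1}A_2\Gamma_\eta,\qquad E_2=E_1-\Gamma_\eta .
\]
Then~\eqref{eq:E3} is the second bound in~\eqref{eq:Geta}. Identity~\eqref{eq:E2} follows from $A_1E_1+A_2E_2=AE_1-A_2\Gamma_\eta=-E_1$. On $\dom(A_2)$, the operator $(I+A)^{-1}A_2$ agrees with the adjoint of $-A_2(I-A)^{-1}$, which is bounded by~\eqref{eq:rel}. Hence $\|E_1\varphi\|\le C\|\Gamma_\eta\varphi\|$. Moreover $\|E_1\varphi\|_1=\|A_2\Gamma_\eta\varphi\|$. These two facts, together with~\eqref{eq:rel} and~\eqref{eq:Geta}, give~\eqref{eq:E1} for $j=1$ and $j=2$.
\end{proof}

\subsection{Order two error estimate for the unitary splitting}

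\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
We begin with $s=3$. Put
\[
\varepsilon=1/n,\qquad\eta=(1+t)\varepsilon,\qquad\mu=t(1+t)^2\|\psi\|_3 .
\]
We must bound the error by $C\varepsilon^2\mu$. If $\eta>1$, then $t>1$ because $n\ge2$. In that case $\varepsilon^2\mu\ge\|\psi\|$, and the bound follows from unitarity. We may thus assume $\eta\le1$ and take $E_1,E_2$ from Lemma~\ref{lem:corr}.

Let $\theta(\sigma)=t(3\sigma^2-2\sigma^3)$ for $0\le\sigma\le1$. The steps are $\tau_k=\varepsilon\theta'(k\varepsilon)$, so
\begin{equation}\label{eq:steps}
\tau_0=\tau_n=0,\qquad0\le\tau_k\le2\eta,\qquad|\tau_{k+1}-\tau_k|\le6\varepsilon\eta .
\end{equation}
Define $\Psi(\sigma)=\e^{-\theta(\sigma)A}\psi$ and $\Phi=(\theta'\Psi)'$. Then $\Psi'=-\theta'A\Psi$, $\Psi'''=-A\Phi'$, and
\[
\Phi=\theta''\Psi-(\theta')^2A\Psi,\qquad\Phi'=\theta'''\Psi-3\theta'\theta''A\Psi+(\theta')^3A^2\Psi .
\]
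The exact flow preserves the norms $\|\cdot\|_k$, and the derivatives of $\theta$ are bounded by $12t$. Hence, on $[0,1]$,
\begin{equation}\label{eq:Phi}
(1+t)\|\Phi\|_2+\|\Phi'\|_1+\|\Psi'''\|\le C\mu .
\end{equation}
We write $\Psi_k=\Psi(k\varepsilon)$ and $\Phi_k=\Phi(k\varepsilon)$. The corrected exact solution and its defect are
\begin{align*}
\widehat w_k&=\Psi_k+\varepsilon^2E_{[k]}\Phi_k\in\dom(A_{[k]}),\\
\delta_k&=(I+\tau_{k+1}A_{[k+1]})\widehat w_{k+1}-(I-\tau_kA_{[k]})\widehat w_k,\qquad0\le k<n .
\end{align*}
We claim that $\|\delta_k\|\le C\varepsilon^3\mu$.

On $\dom(A)$ we have $A_{[k]}=\frac12A+(-1)^k\Gamma$. The contribution of $\Psi$ to $\delta_k$ is therefore
\[
\Big(\Psi_{k+1}-\Psi_k-\frac\varepsilon2\big(\Psi'(k\varepsilon)+\Psi'((k+1)\varepsilon)\big)\Big)-(-1)^k\Gamma(\tau_{k+1}\Psi_{k+1}-\tau_k\Psi_k).
\]
The first term is the error of the trapezoidal rule. In the second term, $\tau_{k+1}\Psi_{k+1}-\tau_k\Psi_k=\varepsilon\int_{k\varepsilon}^{(k+1)\varepsilon}\Phi\,d\sigma$. By~\eqref{eq:rel} and~\eqref{eq:Phi}, this contribution equals
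\begin{equation}\label{eq:part1}
-(-1)^k\varepsilon^2\Gamma\Phi_k+\bigo(\varepsilon^3\mu).
\end{equation}

We turn to the contribution of the correctors. By~\eqref{eq:E1}, \eqref{eq:steps} and~\eqref{eq:Phi}, we have for $j=1,2$
\begin{align*}
&(I+\tau_{k+1}A_j)E_j\Phi_{k+1}-(I+\tau_kA_j)E_j\Phi_k\\
&\qquad=(I+\tau_{k+1}A_j)E_j(\Phi_{k+1}-\Phi_k)+(\tau_{k+1}-\tau_k)A_jE_j\Phi_k=\bigo(\varepsilon\mu).
\end{align*}
We use this with $j=[k+1]$. Up to $\bigo(\varepsilon^3\mu)$, the correctors then contribute
\begin{equation}\label{eq:part2}
\varepsilon^2\big(E_{[k+1]}-E_{[k]}+\tau_k(A_1E_1+A_2E_2)\big)\Phi_k
=\varepsilon^2\big((-1)^k(E_1-E_2)-\tau_kE_1\big)\Phi_k ,
\end{equation}
where we used~\eqref{eq:E2}. We add~\eqref{eq:part1} and~\eqref{eq:part2}. By~\eqref{eq:E1}, \eqref{eq:E3} and~\eqref{eq:Phi},
\[
\|\delta_k\|\le C\varepsilon^2\eta\|\Phi_k\|_2+C\varepsilon^3\mu\le C\varepsilon^3\mu ,
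\]
which proves the claim.

The vectors $y_k=(I+\tau_kA_{[k]})\widehat w_k$ satisfy $y_{k+1}=\cay(\tau_kA_{[k]})y_k+\delta_k$. Since $\tau_0=\tau_n=0$, we have $y_0=\widehat w_0$ and $y_n=\widehat w_n$, and the factor with $k=0$ is the identity. All factors are unitary, so
\[
\|\widehat w_n-U_n(t)\widehat w_0\|\le\sum_{k=0}^{n-1}\|\delta_k\|\le C\varepsilon^2\mu .
\]
By~\eqref{eq:E1} and~\eqref{eq:Phi}, the differences $\widehat w_0-\psi$ and $\widehat w_n-\e^{-\ii tH}\psi$ are also $\bigo(\varepsilon^2\mu)$. This proves the case $s=3$.

For $s<3$, let $\Lambda=t(1+t)^2/n^2$. Write $\psi=\psi^-+\psi^+$, where $\psi^-$ is the spectral component on which $(I+H^2)^{1/2}\le\Lambda^{-1/3}$. The error is at most $C\Lambda\|\psi^-\|_3+2\|\psi^+\|\le C\Lambda^{s/3}\|\psi\|_s$.
\end{proof}

\section{Applications}\label{sec:appl}

\paragraph*{Dimension splitting on a curved domain.}
Let $\Omega\subset\mathbb R^d$ be a bounded domain that is convex or of class $C^{1,1}$. Let $\xi_1,\dots,\xi_m$ be unit vectors that span $\mathbb R^d$, and let $\partial_j$ be the derivative along $\xi_j$. The usual case is that of the $d$ coordinate directions. Additional directions allow for mixed derivatives. We consider
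\begin{equation}\label{eq:heat}
\partial_tu=Du+f\ \text{ in }\Omega,\qquad u=b\ \text{ on }\partial\Omega,\qquad D=\sum_{j=1}^mD_j,\quad D_j=\partial_j(a_j\partial_j\,\cdot\,).
\end{equation}
The coefficients $a_j$ are Lipschitz continuous and positive on $\overline\Omega$, and $f$ and $b$ may depend on time. We take $F_j(t,v)=D_jv+f(t)/m$, with the data $b(t)$ imposed at the endpoints of the segments of $\Omega$ parallel to $\xi_j$. Then~\eqref{eq:step1} consists of two-point boundary value problems with unmodified boundary data. The exact correctors are $q_j=(D-mD_j)u$. Thus $\bq(0)$ and $\bq'(0)$ are computed once, from $u_0$ and $\partial_tu(0)=Du_0+f(0)$.

\begin{corollary}
Let the solution of~\eqref{eq:heat} belong to $C^3([0,T],H^2(\Omega))$. For all $d$ and $m$, the corrected splitting with $\br=\bq'(0)$ is unconditionally stable and satisfies
\[
\|u_n-u(t_n)\|_{L^2(\Omega)}\le C\tau^2,\qquad0\le n\tau\le T,\quad\tau\le1 .
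\]
If also $a_j\in C^{1,1}(\overline\Omega)$ and $\partial_tu(0)\in H^3(\Omega)$, the same bound holds for $\br=0$ and, when $m=2$, for the Peaceman--Rachford method~\eqref{eq:PR}.
\end{corollary}
\begin{proof}
Let $X=L^2(\Omega)$. Let $Y_j$ consist of the $v\in X$ with $\partial_jv\in X$ whose restriction to almost every line $\ell$ parallel to $\xi_j$ lies in $H_0^1(\Omega\cap\ell)$. By Fubini's theorem, the form $\int_\Omega a_j|\partial_jv|^2$ is closed on $Y_j$, and $H_0^1(\Omega)\subset Y_j$. Let $A_j$ be the associated nonnegative self-adjoint operator. Integration by parts along the lines shows that $H^2\cap H_0^1\subset\dom(A_j)$ and that $A_j=-D_j$ on this space.

The operator $-D$ is uniformly elliptic with Lipschitz coefficients. On a convex or $C^{1,1}$ domain, it is therefore self-adjoint on $H^2\cap H_0^1$, see~\cite[Theorems 2.2.2.3 and 3.2.1.2]{Gri85}. The sum $A=\sum_jA_j$ is a symmetric extension of this operator, so the two coincide. This is (H1).

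The maps $F_j$ have the form required in Section~\ref{sec:frame}, with any extension $z(t)\in H^2(\Omega)$ of $b(t)$ and with $f_j=D_jz+f/m$. Since $D_j:H^2(\Omega)\to X$ is bounded, (H2) holds. Theorem~\ref{thm:general} gives the first statement.

Under the additional assumptions, $q_j'(0)\in H^1(\Omega)$. As in~\cite{BV20}, we remove the logarithm by the inclusion $H^1(\Omega)\subset\dom(A^\alpha)$ for small $\alpha>0$. To verify it here, let $v\in H^1(\Omega)$, $0<\delta\le1$ and $v_\delta=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/\delta)\,v$. Then $v_\delta\in H_0^1(\Omega)$ and $\|A^{1/2}v_\delta\|\le C/\delta$. Since $v\in L^p(\Omega)$ for some $p>2$, H\"older's inequality gives $\|v-v_\delta\|\le C\delta^\beta$ with $\beta>0$. Take $\delta=\lambda^{-1/4}$ for $\lambda\ge1$. The spectral component of $v$ above $\lambda$ then has norm at most $C(\lambda^{-\beta/4}+\lambda^{-1/4})$. This proves the inclusion, and Theorem~\ref{thm:selfadj} applies.
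\end{proof}

Theorem~\ref{thm:general} also applies after a discretization in space. Its constant is independent of the mesh whenever $\kappa$ and the norms in (H2) are. We do not verify this for particular meshes here.

\paragraph*{Many-body Coulomb dynamics.}
Let $V=\sum_{a<b}c_{ab}/|x_a-x_b|$ with $|c_{ab}|\le c_0$, as in~\cite{FWS25,FW26}. Then (H3) holds with $Z=(1+c_0)N^2$. For $t\ge1$, Theorem~\ref{thm:coulomb} gives
\[
\|U_n(t)\psi-\e^{-\ii tH}\psi\|\le C\,\frac{t^3}{n^2}\big(N^{12}\|\psi\|+\|H^3\psi\|\big),
\]
where $C$ depends only on $c_0$. No condition on angular momentum or symmetry is imposed, and $\psi$ may have cusps at the collisions. Consider a normalized state with energy support in $[-Z^2,Z^2]$. An accuracy $\varepsilon\le1$ is reached with
\[
n=\bigo\big(N^6t^{3/2}\varepsilon^{-1/2}\big)
\]
factors. For comparison, the general bounds of~\cite{FWS25,FW26} guarantee this accuracy for the Lie and Strang splittings after a number of steps of order $N^{18}t^5\varepsilon^{-4}\|(I-\Delta)\psi\|^4$. For data that lie only in $\dom(H)$, the case $s=1$ of Theorem~\ref{thm:coulomb} gives the order $2/3$.

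\end{document}
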